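\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz-cd}
\setlist[enumerate]{label=(\roman*),noitemsep}

\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathscr{I}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\rk}{rk}

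\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\title{\textsc{the projectivization formula for grothendieck-witt spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projective bundle formula for Grothendieck-Witt spectra is extended from vector bundles to all perfect complexes $\E$ of Tor-amplitude $[0,1]$, so that the fibers of $\P(\E)\to X$ may jump in dimension. The answer is expressed through the base $X$ and the dual projectivization $\P(\E^\vee[1])$, and all connecting maps are determined. The base is any quasi-compact quasi-separated derived scheme; neither the resolution property nor the invertibility of $2$ is needed. As a consequence, the pushforward to the base is split surjective exactly when $\E$ is a vector bundle whose Euler class in Witt theory vanishes.
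\end{abstract}

\section{Introduction}

Many families of projective spaces are not bundles. The fibers of the Abel map of a curve jump over the special line bundles. Fibers also jump for the universal member of a linear system, for blow-ups in codimension two and for determinantal flops. Each of these is the \emph{projectivization} $\P(\E)$ of a two-term complex $\E$ on a scheme $X$. The locus where $\E$ is not a vector bundle is the image of a second projectivization $\P(\E^\vee[1])$. For $\rk\E\geq0$, the semi-orthogonal decomposition of Jiang and Leung \cite{JL}, proved over any base by Jiang \cite{Jiang}, gives
\[
\K(\P(\E))\simeq \K(X)^{\oplus \rk\E}\oplus \K(\P(\E^\vee[1])).
\]

For \emph{Grothendieck-Witt spectra}, a general formula appears to be known only when $\E$ is a vector bundle. Walter \cite{Walter} computed the Grothendieck-Witt and Witt groups of projective bundles, and Schlichting \cite{Schlichting} the spectra of the projective line. Rohrbach \cite{Rohrbach} obtained the spectra of all projective bundles over $\Z[1/2]$-schemes with the resolution property; see also \cite{KSW} for trivial bundles, and \cite{HX} for a geometric treatment of the connecting map over regular schemes. Calm\`es, Harpaz and Nardin \cite{CHN} removed both hypotheses on the base and studied the boundary map. Hoyois and Land \cite{HL} treated classical and genuine forms on derived schemes.

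This paper removes the hypothesis that $\E$ is locally free. The component of Jiang's decomposition that comes from $\P(\E^\vee[1])$ is in general not preserved by the duality. It contributes a direct summand in only one of the four parity cases. In the other three it is attached to the terms coming from $X$ by a pushforward, by a pullback, or by both.

In the statements below, $X$ is a quasi-compact quasi-separated derived scheme and $\E$ is a perfect complex on $X$ of homological Tor-amplitude $[0,1]$ and rank $r+1$. The complex $\E'=\E^\vee[1]$ has the same amplitude and the opposite rank. After exchanging the two if necessary, one may assume that $r\geq-1$. Write
\[
\pi:\P=\P(\E)\to X,\qquad \pi':\P'=\P(\E')\to X,\qquad \Delta=\det\E,\qquad s=\lceil r/2\rceil .
\]
The projectivizations are derived. They are ordinary schemes if $X$ is Cohen-Macaulay and they have the expected dimension. Let $\LL$ be a line bundle on $X$ and let $m,n\in\Z$. Pullbacks of line bundles from $X$ are suppressed. Finally, $\eta:\GW^{[n+1]}\to\Sigma\GW^{[n]}$ is the boundary map of the Bott sequence $\GW^{[n]}\to\K\to\GW^{[n+1]}$.

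\begin{maintheorem}\label{main1}
The following statements hold.
\begin{enumerate}
\item If $m$ and $r$ are even, then $\GW^{[n]}(\P,\LL(m))$ is equivalent to
\[
\K(X)^{\oplus s}\oplus\fib\Big(\eta\pi'_*:\GW^{[n-r-1]}(\P',\Delta^\vee\otimes\LL(1))\to\Sigma\GW^{[n]}(X,\LL)\Big).
\]
\item If $m$ and $r$ are odd, then $\GW^{[n]}(\P,\LL(m))$ is equivalent to
\[
\K(X)^{\oplus s}\oplus\GW^{[n-r-1]}(\P',\Delta^\vee\otimes\LL(1)).
\]
\end{enumerate}
\end{maintheorem}

The remaining cases involve the spectrum
\[
\mathbf{R}=\fib\Big(\eta\pi'^*:\GW^{[n-r]}(X,\Delta^\vee\otimes\LL)\to\Sigma\GW^{[n-r-1]}(\P',\Delta^\vee\otimes\LL)\Big).
\]
For odd $r$, definition \ref{def:euler} provides an explicit \emph{Euler map} $\varepsilon:\mathbf{R}\to\GW^{[n+1]}(X,\LL)$. It extends the pushforward $\pi'_*$ on $\GW^{[n-r-1]}(\P',\Delta^\vee\otimes\LL)$. If $\E$ is a vector bundle, then $\varepsilon$ is, up to a unit, the product with the wedge form $\nu$ on $\Lambda^s\E$.

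\begin{maintheorem}\label{main2}
The following statements hold.
\begin{enumerate}
\item If $r$ is even and $m$ is odd, then $\GW^{[n]}(\P,\LL(m))\simeq\K(X)^{\oplus s}\oplus\mathbf{R}$.
\item If $r\geq1$ is odd and $m$ is even, then
\[
\GW^{[n]}(\P,\LL(m))\simeq\K(X)^{\oplus s-1}\oplus\fib\big(\eta\varepsilon:\mathbf{R}\to\Sigma\GW^{[n]}(X,\LL)\big).
\]
\item If $r=-1$ and $m$ is even, then $\GW^{[n]}(\P,\LL(m))\simeq\fib(\varepsilon)$.
\end{enumerate}
In each case the projection to $\GW^{[n-r]}(X,\Delta^\vee\otimes\LL)$ is the pushforward $\pi_*$.
\end{maintheorem}

Here $\GW$ is the theory of classical symmetric forms, which agrees with Schlichting's when $2$ is invertible \cite[appendix B]{HK2}. Both theorems are in fact proved for every additive invariant of Poincar\'e categories. They therefore also hold for L-theory, for Karoubi-Grothendieck-Witt theory, and for homotopy symmetric and homotopy quadratic forms.

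The scheme $\P'$ is empty precisely when $\E$ is a vector bundle, and the two main theorems of \cite{Rohrbach} are then recovered. (The exponent $s-1$ in theorem 2(i) of its April 2020 version should read $s$.) The splitting found there turns out to characterize vector bundles.

\begin{maincorollary}\label{main3}
Let $r\geq0$. The map $\pi_*:\GW^{[r]}_0(\P,\Delta(-r-1))\to\GW^{[0]}_0(X)$ is surjective if and only if $\E$ is a vector bundle and either $r$ is even or $\nu=0$ in $\W^{[r+1]}(X,\Delta)$. In that case $\pi_*$ has a section as a map of spectra, for all $n$ and $\LL$.
\end{maincorollary}

In K-theory, by contrast, $\pi_*$ has a section whenever $r\geq0$.

Section \ref{s:forms} recalls the language of Poincar\'e categories from \cite{HK1,HK2}. Section \ref{s:lagr} recalls Jiang's theorems and constructs the required Poincar\'e functors. The main new point is that the ideal of Jiang's incidence scheme in $\P\times_X\P'$ is a Lagrangian for the unit form. Section \ref{s:loc} proves that these functors are split localizations, which takes a separate computation in characteristic $2$. The main results are deduced in section \ref{s:proof}, which ends with examples.

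\section{The projectivization formula for Grothendieck-Witt spectra}

\subsection{Forms on perfect complexes}\label{s:forms}

This section fixes notation and contains nothing new. All schemes, stacks and functors are derived, and $[-,-]$ is the internal mapping object.

A \emph{hermitian category} is a stable $\infty$-category with a quadratic functor $Q$, whose cross effect is denoted by $B$. It is \emph{Poincar\'e} if $B(x,y)=\map(x,Dy)$ for an equivalence $D$. A \emph{hermitian functor} is an exact functor $\phi$ together with a map $Q\to Q'\phi$. It is \emph{Poincar\'e} if the induced map $\phi D\to D\phi$ is an equivalence. The category $\mc C^{[n]}$ is $\mc C$ with the quadratic functor $\Sigma^nQ$.

The derived symmetric square extends to a $2$-excisive functor $\Sym^2$ on all quasi-coherent complexes \cite[section 3]{BM}. It commutes with pullbacks and sifted colimits, preserves perfect complexes, and has the tensor product as its cross effect.

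\begin{definition}
For $L\in\QCoh(Y)$, let $\QCoh(Y)^{[L]}$ and $\Perf(Y)^{[L]}$ carry the quadratic functor
\[
Q_L(F)=\map(\Sym^2F,L).
\]
\end{definition}

If $L=\LL[n]$ is a shifted line bundle, then $\Perf(Y)^{[L]}$ is Poincar\'e with duality $[-,L]$. This is the classical Poincar\'e structure of \cite{HL}, and $\GW^{[n]}(Y,\LL)$ denotes its Grothendieck-Witt spectrum. The following operations are hermitian functors:
\begin{enumerate}
\item composition with a map $L\to L'$;
\item pullback $f^*$, from forms with values in $L$ to forms with values in $f^*L$;
\item pushforward $f_*$, from values in $L$ to values in $f_*L$, by the map $\Sym^2f_*\to f_*\Sym^2$;
\item tensor product with an object carrying a form, by the map $\Sym^2(F\otimes G)\to\Sym^2F\otimes\Sym^2G$.
\end{enumerate}
The structure in (iii) is obtained from (ii) by adjunction. Hence the composition, base change and projection formulas respect these structures. The map in (iv) is an equivalence if $G$ is a line bundle, so twists matter only modulo squares. If $f$ is proper and quasi-smooth, then $f_*$ followed by the trace $f_*f^!L\to L$ is a Poincar\'e functor on perfect complexes, by Grothendieck duality.

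\begin{definition}
For a hermitian category $\mc C$, the \emph{metabolic category} $\Met(\mc C)$ is the category of arrows $a\to x$ with the quadratic functor $\fib(Q(x)\to Q(a))$. It maps to $\mc C$ by taking targets. For a Poincar\'e functor $\phi:\mc B\to\mc C$, put $\Met(\phi)=\mc B\times_{\mc C}\Met(\mc C)$.
\end{definition}

If $\mc C$ is Poincar\'e, then so is $\Met(\mc C)$, and the dual of $a\to x$ is $D(x/a)\to Dx$. Its Poincar\'e objects are Poincar\'e objects of $\mc C$ with a Lagrangian. A hermitian lift $F\mapsto(a(F)\to x(F))$ of a Poincar\'e functor $x$ is Poincar\'e exactly when the induced pairing between $a(DF)$ and $x(F)/a(F)$ is perfect.

\begin{remark}\label{rem:glue}
Ranicki's union of two null-cobordisms \cite[section 1.7]{Ranicki} is a Poincar\'e functor
\[
\gl:\Met(\mc C)\times_{\mc C}\Met(\mc C)\to\mc C^{[-1]},\qquad(a\to x\leftarrow b)\mapsto a\times_xb.
\]
The form on $a\times_xb$ is the difference of the two null-homotopies, and duality is preserved because $D(x/a)\times_{Dx}D(x/b)\simeq\Omega D(a\times_xb)$. Moreover $\Met(\gl)=\Met(\Met(\mc C))$: both consist of commutative squares, with the total fiber of $Q$ as quadratic functor. Consequently, a hermitian functor to $\Met(\Met(\mc C))$ is Poincar\'e if the two edges ending in the final vertex are Poincar\'e and the pairing between the initial vertex and the total cofiber is perfect.
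\end{remark}

\begin{remark}\label{rem:compare}
The \emph{linear part} of $Q$ is the exact functor $x\mapsto\cofib(B(x,x)_{hC_2}\to Q(x))$. It maps naturally to $B(x,x)^{tC_2}$. Suppose that $\alpha:Q\to Q'$ is an equivalence on cross effects. Then the fiber of $\alpha$ is the fiber of the map of linear parts, and in particular is exact. So it suffices to check on generators that $\alpha$ is an equivalence. The check is automatic at $x$ if $Q(x)\to B(x,x)$ and $Q'(x)\to B'(x,x)$ are equivalences. For $Q_L$ this holds at line bundles.

Each map $\alpha$ below comes from a map of perfect complexes on $X$, such as $\pi_*[\Sym^2F,L]$, and commutes with base change in $X$. It may therefore be tested locally on $X$, or at the points of $X$.
\end{remark}

\begin{remark}\label{rem:tate}
The linear part of $Q_L$ vanishes if $2$ is invertible. Suppose instead that $Y$ is a smooth variety over $\mathbb{F}_2$ with Frobenius $\Fr$, and that $L=\LL[n]$. Then $F\mapsto B(F,F)^{tC_2}$ is represented by a complex $\mc T_L\in\QCoh(Y)$, all of whose homotopy sheaves are $\Fr_*\LL$. The linear part of $Q_L$ is represented by $\tau_{\geq n}\mc T_L$. This is the agreement of the classical and genuine structures on ordinary schemes \cite{CHN,HL}. Locally, it follows by evaluating at $F=\OO$.
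\end{remark}

\subsection{Constructing Lagrangians from graded algebras}\label{s:lagr}

This section constructs the functors that appear in the main theorems. It starts with a single projectivization.

Let $\mc G$ be a perfect complex of Tor-amplitude $[0,1]$ and rank $h\in\Z$ on a scheme $Y$. The projection $f:\P(\mc G)\to Y$ is proper and quasi-smooth. By Jiang's generalized Serre theorem \cite[theorem 5.6]{Jiang}, there are canonical cofiber sequences
\begin{equation}\label{eq:serre}
\Sym^j\mc G\to f_*\OO(j)\to(\Sym^{-h-j}\mc G\otimes\det\mc G)^\vee[1-h],
\end{equation}
in which negative symmetric powers are zero. In particular, if $h\geq1$, then $f_*\OO=\OO$ and $f_*\OO(j)=0$ for $-h<j<0$.

Graded modules over $\Sym\mc G$ are quasi-coherent complexes on the stack $\V(\mc G)=\Spec(\Sym\mc G)/\mathbb{G}_m$, which contains $\P(\mc G)$ as an open substack. For a graded module $U$, write $U_j$ for its part of weight $j$ and $\tilde U$ for its restriction to $\P(\mc G)$. Put
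\[
C_j(U)=\cofib(U_j\to f_*\tilde U(j)),\qquad
\lambda_{\mc G}=C_{-h}(\Sym\mc G)\simeq\det\mc G^\vee[1-h].
\]
The next lemma is graded local duality.

\begin{lemma}\label{lem:local}
For all $j$, the multiplication $\Sym^j\mc G\otimes C_{-h-j}(\Sym\mc G)\to\lambda_{\mc G}$ is a perfect pairing. The map $f_*\OO(-h)\to\lambda_{\mc G}$ induces an equivalence $\OO(-h)\simeq f^!\lambda_{\mc G}$.
\end{lemma}

\begin{proof}
Both claims are local, so let $\mc G=\cofib(W\to V)$ with $V$ and $W$ free. The first claim says that the graded dual of $C_*(\Sym\mc G)$ is free of rank one over $\Sym\mc G$, up to shift. For the polynomial ring $\Sym V$ this is the pairing of monomials with inverse monomials. In general, $\Sym\mc G$ is a finite Koszul complex over $\Sym V$, and $C_*(\Sym\mc G)=C_*(\Sym V)\otimes_{\Sym V}\Sym\mc G$. The claim then follows from the self-duality of the Koszul complex.

For $j\gg0$, apply $f_*(-\otimes\OO(j))$ to the map $\OO(-h)\to f^!\lambda_{\mc G}$. The result is the equivalence $\Sym^{j-h}\mc G\to[C_{-j}(\Sym\mc G),\lambda_{\mc G}]$ just obtained. These functors are jointly conservative, which proves the second claim.
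\end{proof}

These traces are used for all pushforwards along projectivizations, unless stated otherwise. Suppose now that $h=-2t\leq0$, and let $L$ be a shifted line bundle on $Y$. An $L$-valued form on a graded module $U$ gives a commutative diagram
\[
\begin{tikzcd}
\Sym^2U_t\arrow[r]\arrow[d]&L\otimes\Sym^{2t}\mc G\arrow[r]\arrow[d]&0\arrow[d]\\
\Sym^2f_*\tilde U(t)\arrow[r]&L\otimes f_*\OO(2t)\arrow[r]&L\otimes\lambda_{\mc G}.
\end{tikzcd}
\]
This defines a hermitian functor
\begin{equation}\label{eq:gamma}
\Gamma_{\mc G}:\QCoh(\V(\mc G))^{[L]}\to\Met\big(\QCoh(Y)^{[L\otimes\lambda_{\mc G}]}\big),\qquad U\mapsto(U_t\to f_*\tilde U(t)).
\end{equation}
By lemma \ref{lem:local}, the functor $A\mapsto\Gamma_{\mc G}(A\otimes\Sym\mc G)$ is Poincar\'e on $\Perf(Y)$. In other words, $\Sym^t\mc G$ is a Lagrangian of $f_*\OO(t)$.

Return to the setting of the introduction. Dualizing $\pi^*\E\to\OO(1)$ gives a cofiber sequence
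\[
\OO(-1)[1]\to\pi^*\E'\to\mc H
\]
on $\P$, where $\mc H$ has Tor-amplitude $[0,1]$, rank $-r$ and determinant $\Delta(-1)$. The \emph{incidence scheme} of \cite[section 7.1]{Jiang} is the closed subscheme $Z=\P(\mc H)$ of $\Pi=\P\times_X\P'$. It is the derived zero locus of the tautological map $\OO(-1,-1)[1]\to\OO_\Pi$. By symmetry, it is also the projectivization of a complex of rank $r+2$ on $\P'$. Let $p,p'$ be the projections of $\Pi$ to $\P,\P'$, and let $q,q'$ be their restrictions to $Z$. Write $\mc A(j)$ for the essential image of $\pi^*(-)\otimes\OO(j):\Perf(X)\to\Perf(\P)$. For $r\geq0$ this functor is fully faithful, by \eqref{eq:serre}.

\begin{theorem}[{Jiang \cite[theorem 7.5]{Jiang}}]\label{thm:jiang}
The functor $\Phi=q_*q'^*$ is fully faithful, and there is a semi-orthogonal decomposition $\Perf(\P)=\langle\Phi\Perf(\P'),\mc A(1),\dots,\mc A(r+1)\rangle$.
\end{theorem}

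Put $\Psi=q'_*q^*$. Since only the parity of $m$ matters, assume from now on that $m\in\{-r-2,-r-1\}$, and fix the shifted line bundles
\begin{align*}
L&=\LL(m)[n]&&\text{on }\P,& L'&=\Delta^\vee\otimes\LL(1)[n-r-1]&&\text{on }\P',\\
M&=\Delta^\vee\otimes\LL[n-r]&&\text{on }X,& L_X&=\Delta^{\otimes-2}\otimes\LL[n+1]&&\text{on }X.
\end{align*}
Let $S=\Sym\E'$ and $T=\Sym\mc H$. The algebra $\Lambda=\Sym(\OO(-1)[1])$ on $\P$ consists of $\OO$ in weight $0$ and $\Lambda_+=\OO(-1)[1]$ in weight $1$, and $T=\pi^*S\otimes_\Lambda\OO$. Setting $J=\pi^*S\otimes_\Lambda\Lambda_+$ gives a cofiber sequence of graded $\pi^*S$-modules
\begin{equation}\label{eq:J}
J\to\pi^*S\to T,\qquad\text{with}\quad J_j=T_{j-1}(-1)[1].
\end{equation}
In particular, $T_j$ has a filtration with quotients $\pi^*S_{j-i}(-i)[2i]$ for $0\leq i\leq j$.

The case in which $m$ and $r$ have the same parity is the easier one.

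\begin{proposition}\label{prop:psi}
Let $m=-r-2$.
\begin{enumerate}
\item The functor $\Psi:\Perf(\P)^{[L]}\to\Perf(\P')^{[L']}$ is Poincar\'e.
\item Let $r=2s$, and let $\phi:\Perf(\P')^{[L']}\to\Perf(X)^{[L_X]}$ be the pushforward $G\mapsto\pi'_*(G(s))$. Then $\Psi$ lifts to a Poincar\'e functor $\theta:\Perf(\P)^{[L]}\to\Met(\phi)$, which restricts to an equivalence of Poincar\'e categories $\mc A(m/2)\simeq\Perf(X)^{[L_X[-1]]}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:local} gives
\[
\pi^!L_X=L\otimes\lambda_{\mc H},\qquad q^!\pi^!L_X=q^*L\otimes\OO(0,r),\qquad\pi'^!L_X=L'(r).
\]
Since $q^!\pi^!=q'^!\pi'^!$, these identify $q^*L$ with $q'^!L'$. With this identification $\Psi$ is a pullback followed by a pushforward, which proves (i).

If $r=2s$, then $\mc H$ has rank $-2s$. The functor $F\mapsto\Gamma_{\mc H}(F\otimes T)$, followed by $\pi_*$, is a Poincar\'e functor
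\[
F\mapsto\big(\pi_*(F\otimes T_s)\to\pi_*q_*(q^*F\otimes\OO(0,s))\big)
\]
to $\Met(\Perf(X)^{[L_X]})$. By the choice made in (i), the target of this arrow is the Poincar\'e functor $\phi\Psi$. This defines $\theta$.

Let $F=\pi^*A(-s-1)$. Then $\Psi F=0$, by \eqref{eq:serre} for $q'$. By \eqref{eq:serre} for $\pi$, only the quotient with $i=s$ in the filtration of $T_s$ contributes to $\pi_*(F\otimes T_s)$. Hence
\[
\pi_*(F\otimes T_s)=A\otimes\pi_*\OO(-r-1)[r]=A\otimes\Delta^\vee .
\]
The restriction of $\theta$ is thus a duality preserving equivalence. It takes line bundles to line bundles, so it identifies the quadratic functors by remark \ref{rem:compare}.
\end{proof}

For the rest of this section, let $m=-r-1$, so that $L=\pi^!M$. The functor $\Psi$ now has to be combined with $\pi_*$.

The graded module $\Sym^2_\Lambda(\Lambda_+)$ lives in weights $\geq2$, while $\Lambda$ lives in weights $\leq1$. The spectrum of graded module maps from the former to the latter is therefore zero. So the unit form on $\Lambda$ lifts uniquely to a form on the object $\Lambda_+\to\Lambda$ of the metabolic category. Extension of scalars gives a form on $J\to\pi^*S$, and with it a pairing
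\begin{equation}\label{eq:pair}
J\otimes_{\pi^*S}T\to\pi^*S.
\end{equation}

\begin{remark}\label{rem:split}
The pairing has a simple local description. As $\mc H$ has Tor-amplitude $[0,1]$, the boundary map $\mc H\to\OO(-1)[2]$ is null on every affine open of $\P$. So locally $\pi^*S=T\otimes\Lambda=T\oplus T\xi$ and $J=T\xi$, where $\xi$ has weight $1$ and homological degree $1$. By construction, the restriction of \eqref{eq:pair} along $\pi^*S\to T$ is the multiplication. Using the section $T\to\pi^*S$, one sees that \eqref{eq:pair}, viewed as a $T$-bilinear pairing, is the multiplication $T\xi\otimes T\to T\xi\subset\pi^*S$.
\end{remark}

Tensor with $J\to\pi^*S$, and push forward along $\V(\pi^*\E')\to\V(\E')$ using the trace of $\pi$. The result is a hermitian functor
\[
\hat\Theta:\Perf(\P)^{[L]}\to\Met\big(\QCoh(\V(\E'))^{[M]}\big),\qquad F\mapsto\big(\pi_*(F\otimes J)\to\pi_*F\otimes S\big).
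\]
By base change, its target is the hermitian functor $\pi_*$ followed by pullback to $\V(\E')$. Restricting to $\P'$ gives a cofiber sequence of perfect complexes
\[
N(F)\to\pi'^*\pi_*F\to\Psi F,\qquad N(F)=p'_*(p^*F\otimes\tilde J).
\]

\begin{proposition}\label{prop:theta}
Let $\Met(\pi'^*)$ be formed from $\pi'^*:\Perf(X)^{[M]}\to\Perf(\P')^{[M]}$. Then
\[
\Theta:\Perf(\P)^{[L]}\to\Met(\pi'^*),\qquad F\mapsto\big(\pi_*F,\;N(F)\to\pi'^*\pi_*F\big)
\]
is a Poincar\'e functor.
\end{proposition}

\begin{proof}
The pairing \eqref{eq:pair} gives a map $\beta:\tilde J\to[\OO_Z,\OO_\Pi]$. On small affine opens, $\OO_\Pi=\OO_Z\oplus\OO_Z\xi$ by remark \ref{rem:split}. As a module over itself, this algebra is coinduced from the $\OO_Z$-module $\OO_Z\xi$. Hence $[\OO_Z,\OO_\Pi]\to\OO_\Pi$ is the inclusion of the summand $\OO_Z\xi$. Its composite with $\beta$ is the same inclusion, so $\beta$ is an equivalence. Grothendieck duality for $p'$ now gives
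\[
N(DF)\simeq p'_*[p^*F\otimes\OO_Z,\,p'^!M]\simeq[\Psi F,M],
\]
so the pairing between $N(DF)$ and $\Psi F$ is perfect.
\end{proof}

If $r$ is odd, then $\E'$ has rank $-2s$ and $M\otimes\lambda_{\E'}=L_X[1]$. An object $(A,N\to\pi'^*A)$ of $\Met(\pi'^*)$ then gives two arrows with the same target:
\[
\pi'_*(N(s))\longrightarrow A\otimes\pi'_*\OO(s)\longleftarrow A\otimes S_s.
\]
The first is obtained by twisting and pushing forward, and the second is $\Gamma_{\E'}(A\otimes S)$. Both are Poincar\'e functors to $\Met(\Perf(X)^{[L_X[1]]})$.

\begin{definition}\label{def:euler}
For odd $r$, the \emph{Euler functor} $\varepsilon:\Met(\pi'^*)\to\Perf(X)^{[L_X]}$ is obtained by gluing these two arrows as in remark \ref{rem:glue}:
\[
\varepsilon(A,N)=\pi'_*(N(s))\times_{A\otimes\pi'_*\OO(s)}(A\otimes S_s).
\]
\end{definition}

The sign of the gluing is chosen so that $\varepsilon$ is the pushforward on objects with $A=0$. If $\E$ is a vector bundle, then $\P'$ is empty and $\varepsilon$ is the tensor product with $S_s=\Lambda^s\E^\vee[s]$, equipped with the multiplication to $S_{2s}=\Delta^\vee[2s]$. After a twist by $\Delta$, and up to a unit, this is the form $\nu$ on $\Lambda^s\E$ of \cite{Walter,Rohrbach}.

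\begin{proposition}\label{prop:lift}
Let $r$ be odd and $m=-r-1$. Then $\Theta$ lifts to a Poincar\'e functor $\theta:\Perf(\P)^{[L]}\to\Met(\varepsilon)$. If $r\geq1$, then $\theta$ restricts to an equivalence of Poincar\'e categories $\mc A(m/2)\simeq\Perf(X)^{[L_X[-1]]}$. If $r=-1$, then $\varepsilon\Theta=0$.
\end{proposition}

\begin{proof}
The hermitian functor $\Met(\Gamma_{\E'})\circ\hat\Theta$ sends $F$ to the square of perfect complexes
\[
\begin{tikzcd}
\pi_*(F\otimes J_s)\arrow[r]\arrow[d]&\pi_*F\otimes S_s\arrow[d]\\
\pi'_*(N(F)(s))\arrow[r]&\pi_*F\otimes\pi'_*\OO(s).
\end{tikzcd}
\]
The bottom and right edges are the two arrows that define $\varepsilon\Theta F$. By remark \ref{rem:glue}, this gives a hermitian lift $\theta$.

The total cofiber of the square is $\pi_*(F\otimes C_s(T))$. By Grothendieck duality for $\pi$, the functor $\theta$ is Poincar\'e as soon as the pairing
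\[
J_s\otimes C_s(T)\to C_{2s}(\pi^*S)
\]
induced by \eqref{eq:pair} is perfect. This is local on $\P$. Since $\mc H$ has rank $1-2s$, one has $C_{2s}(T)=0$, and so $C_{2s}(\pi^*S)=C_{2s-1}(T)\xi$. Remark \ref{rem:split} identifies the pairing with $\xi$ times the multiplication $T_{s-1}\otimes C_s(T)\to C_{2s-1}(T)$. This is perfect by lemma \ref{lem:local}.

Let $s\geq1$ and $F=\pi^*A(-s)$. Then $\Theta F=0$ by \eqref{eq:serre}, and the filtration of $J_s=T_{s-1}(-1)[1]$ gives
\[
\pi_*(F\otimes J_s)=A\otimes\pi_*\OO(-2s)[2s-1]=A\otimes\Delta^\vee.
\]
One concludes as in proposition \ref{prop:psi}. If $s=0$, then $J_s=0$. The source of the arrow $\pi_*(F\otimes J_s)\to\varepsilon\Theta F$ is then zero for all $F$, and by duality so is its cofiber.
\end{proof}

\subsection{Localization and additivity}\label{s:loc}

The following facts are taken from \cite[section 1.2]{HK2}. A Poincar\'e functor $\psi:\mc B\to\mc C$ is a \emph{split projection} if it has a fully faithful left adjoint $g$ and the map $Q(gc)\to Q(\psi gc)\simeq Q(c)$ is an equivalence for all $c$. The last condition always holds on cross effects, because $\map(gc,Dgc')\simeq\map(c,Dc')$. A split projection together with its kernel is a \emph{split Poincar\'e-Verdier sequence}. For every Poincar\'e functor $\phi:\mc C\to\mc D$, the sequence $\mc D^{[-1]}\to\Met(\phi)\to\mc C$ is one.

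A functor $\I$ from Poincar\'e categories to spectra is \emph{additive} if it sends these sequences to fiber sequences. The functor $\GW$ is additive, and $\GW(\Hyp\mc C)=\K(\mc C)$ \cite{HK2}. Taking $\phi$ to be the identity defines the boundary map $\eta:\I(\mc D)\to\Sigma\I(\mc D^{[-1]})$. By naturality,
\begin{equation}\label{eq:fib}
\I(\Met(\phi))\simeq\fib\big(\eta\phi:\I(\mc C)\to\Sigma\I(\mc D^{[-1]})\big).
\end{equation}

To show that $\Psi$ and $\Theta$ are split projections, their effect on linear parts must be controlled. The next lemma does this, and is not needed if $2$ is invertible.

\begin{lemma}\label{lem:frob}
Let $W$ and $V$ be vector spaces over $\mathbb{F}_2$ of dimensions $k$ and $v=k+r+1$. Let $X$ be the affine space $\Hom(W,V)$ and let $\E$ be the cofiber of the universal map $\sigma$. Let $m\in\{-r-2,-r-1\}$. If $m<0$, then $\Psi(\Fr_*\OO(m))$ is concentrated in homological degree $m+1$. If $m=0$, it is concentrated in degree $0$.
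\end{lemma}

\begin{proof}
Extend scalars to an algebraic closure. Let $\mc K=\Omega_{\P(V)}(1)$ be the tautological hyperplane in $V$. The schemes $\P$, $\P'$ and $Z$ are smooth. The first is defined by $\sigma(W)\subset\mc K$, the second by $\sigma(\ell)=0$ for a line $\ell\subset W$, and the third by both conditions.

Fix $\ell$, and let $\P'_\ell=\Hom(W/\ell,V)$ and $Z_\ell$ be the fibers of $\P'$ and $Z$ over it. The derived restriction of $\Psi(\Fr_*\OO(m))$ to the affine scheme $\P'_\ell$ is the cohomology of $(\Fr_*\OO(m))|_{Z_\ell}$. The map $q$ embeds $Z_\ell$ in $\P$ as the zero scheme of a regular section of $\mc K$. Its preimage under the flat map $\Fr$ is cut out by the squares of the local equations. The structure sheaf of this preimage is filtered by the powers of the ideal of $Z_\ell$, with quotients $\Lambda^a\mc K^\vee|_{Z_\ell}$. So the cohomology in question is filtered by the complexes $R\Gamma(Z_\ell,\Lambda^a\mc K^\vee(m))$.

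On the other hand, $Z_\ell$ is cut out in $\P'_\ell\times\P(V)$ by a regular sequence of $k-1$ sections of $\OO(1)$. The Koszul resolution filters these complexes further, by sums of copies of
\[
R\Gamma(\P(V),\Lambda^a\mc K^\vee(-u))[c],\qquad u=c-m,\quad0\leq c\leq k-1.
\]
Here $\Lambda^a\mc K^\vee(-u)\cong\Omega^b(b+1-u)$ with $b=v-1-a$. By Bott's formula, which holds over every field, this bundle has cohomology only in degree $u-1$ if $1\leq u\leq v$, and only in degree $0$ if $u=0$.

If $m<0$, then $1\leq u\leq v$, and every term lies in cohomological degree $u-1-c=-m-1$. A bounded coherent complex whose derived restrictions to all fibers lie in a single degree lies in that degree itself, by Nakayama's lemma. If $m=0$, the same computation shows that $\Psi(\Fr_*\OO)$ has no cohomology in positive degrees. It has none in negative degrees, being the pushforward of a vector bundle on $Z$.
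\end{proof}

\begin{theorem}[localization]\label{thm:loc}
The following statements hold.
\begin{enumerate}
\item If $m=-r-2$, then $\Psi$ is a split projection with kernel $\langle\mc A(-r-1),\dots,\mc A(-1)\rangle$.
\item If $m=-r-1$ and $r\geq0$, then $\Theta$ is a split projection with kernel $\langle\mc A(-r),\dots,\mc A(-1)\rangle$.
\item If $m=0$ and $r=-1$, then $\Theta$ and $\varepsilon$ form a split Poincar\'e-Verdier sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: underlying categories.} By the projection formula, $g(G)=\Phi(G^\vee)^\vee$ is left adjoint to $\Psi$. Dualizing theorem \ref{thm:jiang} shows that $g$ is fully faithful and that
\[
\Perf(\P)=\langle\mc A(-r-1),\dots,\mc A(-1),\,g\Perf(\P')\rangle.
\]
This determines the kernel in (i).

By passing to cofibers, write the objects of $\Met(\pi'^*)$ as pairs $\{A,G\}$ with a map $\pi'^*A\to G$. Then $\Theta F=\{\pi_*F,\Psi F\}$. The objects $\{A,\pi'^*A\}$ and $\{0,G\}$ generate the category under extensions, and
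\[
\map(\{A,\pi'^*A\},\Theta F)=\map(\pi^*A,F),\qquad\map(\{0,G\},\Theta F)=\map(gG,F).
\]
So $\Theta$ has a left adjoint. Let $r\geq0$. Then $\Theta\pi^*A=\{A,\pi'^*A\}$, since $\pi_*\OO=\OO$ and $q'_*\OO=\OO$. Also $\pi_*gG=0$, since $\pi^!$ takes values in $\mc A(-r-1)\subset\ker\Psi$, and so $\Theta gG=\{0,G\}$. Hence the left adjoint is fully faithful. The kernel is $\ker\Psi\cap\ker\pi_*$, which is as stated in (ii) by \eqref{eq:serre}.

In (iii), $\varepsilon\{A,G\}=\fib(A\to\pi'_*G)$. This functor has the fully faithful left adjoint $A\mapsto\{A,0\}$, and $\{A,G\}\mapsto G$ identifies its kernel with $\Perf(\P')$. By proposition \ref{prop:lift}, $\Theta$ takes values in this kernel. It is an equivalence onto the kernel, because $\Psi$ is an equivalence for $r=-1$.

\emph{Step 2: reduction to characteristic $2$.} It remains to compare quadratic functors, and remark \ref{rem:compare} applies. For the objects $\{A,\pi'^*A\}$ in (ii) and $\{A,0\}$ in (iii), one may work locally and take $A=\OO$. Only values of quadratic functors on line bundles then occur, so the comparison is automatic. The maps left to consider in the three cases are
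\begin{gather*}
Q_L(gG)\to Q_{L'}(G),\qquad Q_L(gG)\to Q_{M[-1]}(G[-1]),\\
Q_L(F)\to\fib\big(Q_M(\pi_*F)\to Q_M(N(F))\big).
\end{gather*}
Locally on $X$, the bundle $\LL$ is trivial, $\E$ is pulled back from the universal complex on $X_0=\Hom(\Z^k,\Z^v)$, and the objects $\OO(j)$ generate $\Perf(\P)$ and $\Perf(\P')$. So it suffices to treat $X_0$. A map of perfect complexes on $X_0$ can be tested over $\Z[1/2]$ and over $\mathbb{F}_2$. Over $\Z[1/2]$ the linear parts vanish. This leaves the situation of lemma \ref{lem:frob}.

\emph{Step 3: linear parts in (i) and (ii).} Consider both sides as functors of $G$. By adjunction and remark \ref{rem:tate}, the linear part of $Q_L(gG)$ and its map to the Tate construction are represented by
\[
\Psi(\tau_{\geq n}\mc T_L)\to\Psi(\mc T_L).
\]
The functor $\Psi$ has finite amplitude. By lemma \ref{lem:frob}, it sends every homotopy sheaf of $\mc T_L$ to a sheaf in degree $m+1$. The displayed map is therefore the $(n+m+1)$-connective cover.

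By remark \ref{rem:tate} on $\P'$, the linear part of the target is likewise represented by a connective cover of its Tate construction. Its connectivity is $n-r-1$ in (i) and $n-r$ in (ii), which is $n+m+1$ in both cases. The map of Tate constructions is an equivalence, because the cross effects agree. Hence so is the map of linear parts.

\emph{Step 4: linear parts in (iii).} Assume $k\geq1$, as otherwise $\P$ is empty. Here $\Delta$ is trivial, $\pi^!=\pi^*[-1]$ and $q'^!\OO=\OO(-1,-1)$. Since $\tilde J=\OO_Z(-1,-1)[1]$, the right adjoint of $N$ is $\Phi[-1]$. The agreement of cross effects thus gives a fiber sequence
\[
\mc T_L\to\pi^*\mc T_M[-1]\to\Phi(\mc T_{\pi'^*M})[-1]
\]
on $\P$. The sheaf $\Fr_*\OO_X$ is locally free, and $\Phi(\Fr_*\OO_{\P'})$ is a sheaf by lemma \ref{lem:frob} applied to $\E'$. So in every degree the three homotopy sheaves are
\[
\Fr_*\OO_{\P},\qquad\pi^*\Fr_*\OO_X,\qquad\Phi(\Fr_*\OO_{\P'}).
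\]
As $M=\OO[n+1]$, the argument of step 3 shows that the three linear parts are represented by the $n$-connective covers of the three terms.

Put $d=\dim X$. Both $\P$ and $\P'$ are integral of dimension $d-1$, and $q$ is birational. The three sheaves therefore have generic ranks $2^{d-1}$, $2^d$ and $2^{d-1}$. By exactness, the first map of homotopy sheaves is generically injective in every degree. It is then injective, because its source is locally free. So the boundary maps vanish, and the connective covers again form a fiber sequence.
\end{proof}

The kernels in theorem \ref{thm:loc} are permuted by the duality, so they can be handled by additivity as in \cite{Walter,Rohrbach,CHN,HL}. Fix an additive functor $\I$ and put $\I^{\mathrm{hyp}}(X)=\I(\Hyp\Perf(X))$.

\begin{proposition}[additivity]\label{prop:add}
Let $\mc B=\Perf(\P)^{[L]}$, and let $\psi:\mc B\to\mc C$ be a split projection with kernel $\mc A=\langle\mc A(m+1),\dots,\mc A(-1)\rangle$.
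\begin{enumerate}
\item If $\mc A$ has $2t$ components, then $\I(\mc B)\simeq\I^{\mathrm{hyp}}(X)^{\oplus t}\oplus\I(\mc C)$.
\item Suppose that $\mc A$ has $2t+1$ components, that $\phi:\mc C\to\mc D$ is a Poincar\'e functor, and that $\psi$ has a Poincar\'e lift $\theta:\mc B\to\Met(\phi)$ restricting to an equivalence $\mc A(m/2)\simeq\mc D^{[-1]}$. Then $\I(\mc B)\simeq\I^{\mathrm{hyp}}(X)^{\oplus t}\oplus\I(\Met(\phi))$.
\end{enumerate}
Both equivalences commute with the maps to $\I(\mc C)$.
\end{proposition}

\begin{proof}
Write $\mc A=\langle\mc A_-,\mc A_0,\mc A_+\rangle$, grouping the $\mc A(j)$ according to the sign of $2j-m$. The duality sends $\mc A(j)$ to $\mc A(m-j)$, so it preserves $\mc A_0$ and exchanges $\mc A_-$ with $\mc A_+$. If $i$ and $j$ are indices occurring in $\mc A_+$, then $-r\leq m-i-j\leq-1$, and so $\pi_*\OO(m-i-j)=0$. Thus $Q_L$ and its cross effect vanish on the generators of $\mc A_+$, and hence $Q_L$ vanishes on $\mc A_+$. Under these conditions, the isotropic decomposition theorem \cite[theorem 3.2.10]{HK2} states that
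\[
\I(\Hyp\mc A_+)\oplus\I(\mc A_0)\to\I(\mc A)
\]
is an equivalence. Moreover $\I(\Hyp\mc A_+)\simeq\I^{\mathrm{hyp}}(X)^{\oplus t}$ by additivity.

Compose an adjoint of $\mc A\subset\mc B$ with the projection to $\mc A_+$. The result is an exact functor $\mc B\to\mc A_+$ which is the identity on $\mc A_+$ and kills $\mc A_-$ and $\mc A_0$. Since $\Hyp$ is right adjoint to the forgetful functor, it corresponds to a Poincar\'e functor $\rho:\mc B\to\Hyp\mc A_+$. This restricts to the identity on $\Hyp\mc A_+$ and to zero on $\mc A_0$.

In (ii), consider $(\rho,\theta):\I(\mc B)\to\I(\Hyp\mc A_+)\oplus\I(\Met(\phi))$ as a map over $\I(\mc C)$. On fibers it is a map
\[
\I(\Hyp\mc A_+)\oplus\I(\mc A_0)\to\I(\Hyp\mc A_+)\oplus\I(\mc D^{[-1]})
\]
which is triangular with equivalences on the diagonal. So it is an equivalence. In (i) one has $\mc A_0=0$, and the same argument applies to $(\rho,\psi)$.
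\end{proof}

\subsection{Grothendieck-Witt spectra of projectivizations}\label{s:proof}

The main theorems can now be proved for any additive functor $\I$. As before, $\mc B=\Perf(\P)^{[L]}$. The statements in the introduction follow by taking $\I=\GW$, applying \eqref{eq:fib}, and removing the square $\Delta^{\otimes-2}$ from $L_X$.

\begin{theorem}[Theorem \ref{main1}]
Let $m=-r-2$.
\begin{enumerate}
\item If $r$ is even, then $\I(\mc B)\simeq\I^{\mathrm{hyp}}(X)^{\oplus s}\oplus\I(\Met(\phi))$, where $\phi(G)=\pi'_*(G(s))$.
\item If $r$ is odd, then $\I(\mc B)\simeq\I^{\mathrm{hyp}}(X)^{\oplus s}\oplus\I(\Perf(\P')^{[L']})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By theorem \ref{thm:loc}(i), $\Psi$ is a split projection whose kernel has $r+1$ components. This number is $2s+1$ if $r$ is even and $2s$ if $r$ is odd. Apply proposition \ref{prop:add}, in the first case with the lift of proposition \ref{prop:psi}(ii).
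\end{proof}

\begin{theorem}[Theorem \ref{main2}]
Let $m=-r-1$.
\begin{enumerate}
\item If $r$ is even, then $\I(\mc B)\simeq\I^{\mathrm{hyp}}(X)^{\oplus s}\oplus\I(\Met(\pi'^*))$.
\item If $r\geq1$ is odd, then $\I(\mc B)\simeq\I^{\mathrm{hyp}}(X)^{\oplus s-1}\oplus\I(\Met(\varepsilon))$.
\item If $r=-1$, then $\I(\mc B)$ is the fiber of $\varepsilon:\I(\Met(\pi'^*))\to\I(\Perf(X)^{[L_X]})$.
\end{enumerate}
In each case the projection to $\I(\Perf(X)^{[M]})$ is induced by $\pi_*$.
\end{theorem}

\begin{proof}
For $r\geq0$, theorem \ref{thm:loc}(ii) shows that $\Theta$ is a split projection whose kernel has $r$ components. This number is $2s$ if $r$ is even and $2(s-1)+1$ if $r$ is odd. Apply proposition \ref{prop:add}, in the second case with the lift of proposition \ref{prop:lift}. Part (iii) follows from theorem \ref{thm:loc}(iii). The last assertion holds because $\Theta$ lifts $\pi_*$.
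\end{proof}

Replacing $Q$ by $B(x,x)^{hC_2}$ or by $B(x,x)_{hC_2}$ preserves split Poincar\'e-Verdier sequences. Composing $\I$ with either operation gives the versions for homotopy symmetric and homotopy quadratic forms.

\begin{proof}[Proof of corollary \ref{main3}]
Take $n=r$ and $\LL=\Delta$, so that $M=\OO_X$, and suppose that the unit form $1$ lies in the image of $\pi_*$. Then $1$ lifts to $\pi_0\mathbf{R}$, so $\eta\pi'^*(1)=0$. This means that the unit form of $\P'$ is a difference of metabolic classes. Such a class has even rank at every point, so $\P'$ is empty and $\E$ is a vector bundle. If $r$ is odd, theorem \ref{main2}(ii) also gives $\eta\varepsilon(1)=0$. So $\nu$ is a difference of metabolic classes and vanishes in the Witt group.

Conversely, let $\E$ be a vector bundle, so that $\mathbf{R}=\GW^{[n-r]}(X,\Delta^\vee\otimes\LL)$. For even $r$, theorem \ref{main2}(i) provides the section. For odd $r$, the vanishing of $\nu$ in the Witt group means that it has a Lagrangian in perfect complexes \cite[section 2.3]{HK1}. Tensoring with this Lagrangian lifts $\varepsilon$ to the metabolic category. Hence $\eta\varepsilon$ is null, and theorem \ref{main2}(ii) provides the section.
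\end{proof}

\begin{example}[symmetric powers of curves]
Let $C$ be a smooth projective connected curve of genus $g\geq1$ with a rational point over any field, and let $d\geq g-1$. Take $X=\operatorname{Pic}^d(C)$, and let $\E$ be the dual of the pushforward of a Poincar\'e bundle. Then $r=d-g$, $\P=C^{(d)}$ and $\P'=C^{(2g-2-d)}$; see \cite{JL}. The Abel map is a projective bundle only for $d\geq2g-1$, whereas the main theorems cover all $d\geq g-1$. For instance, if $d-g$ is odd, then
\[
\GW^{[n]}(C^{(d)},\LL(1))\simeq\K(X)^{\oplus(d-g+1)/2}\oplus\GW^{[n-d+g-1]}(C^{(2g-2-d)},\Delta^\vee\otimes\LL(1)).
\]
\end{example}

\begin{example}[Cayley's trick]
Let $\E=\cofib(\OO_X\to\mc V)$ for a regular section of a vector bundle $\mc V$ of rank $c$. Then $\P'$ is the zero scheme of the section, and $\P$ is the corresponding hypersurface in $\P(\mc V)$. For odd $c$,
\[
\GW^{[n]}(\P,\LL(1))\simeq\K(X)^{\oplus(c-1)/2}\oplus\GW^{[n-c+1]}(\P',\det\mc V^\vee\otimes\LL).
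\]
\end{example}

\begin{remark}
The fibers in the main theorems cannot in general be split. For theorem \ref{main2}(i) and (ii) this is corollary \ref{main3}. For theorem \ref{main1}(i), let $\E$ be the ideal of a rational point on a smooth projective surface $X$ over a field. Then $r=0$, $\P$ is the blow-up and $\P'$ is the point. The class $\pi'_*(1)\in\GW_0^{[2]}(X,\omega_X)$ pushes forward to a form of rank one over the field. Hence $\eta\pi'_*\neq0$ for $n=1$ and $\LL=\omega_X$.

The bound on the Tor-amplitude cannot be dropped either. Over a field $\kappa$, the complex $\E=\kappa\oplus\kappa[2]^{\oplus2s}$ has rank $2s+1$, but $\P(\E)$ is affine with underlying scheme $\Spec\kappa$. So $\K_0(\P(\E))=\Z$, and for $s\geq1$ the hyperbolic summands are already missing for the additive functor $\I=\K$.
\end{remark}

\end{document}
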